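\documentclass{svmult}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{cite}

\newcommand*{\scri}{\mathscr{I}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\del}{\partial}
\newcommand*{\cA}{\mathcal{A}}
\newcommand*{\cB}{\mathcal{B}}
\newcommand*{\cD}{\mathcal{D}}
\newcommand*{\cK}{\mathcal{K}}
\newcommand*{\cL}{\mathcal{L}}
\newcommand*{\cM}{\mathcal{M}}
\newcommand*{\cR}{\mathcal{R}}
\newcommand*{\mass}{\mathfrak{m}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title*{A convergent scheme for non-linear gravitational waves from space-like to null
  infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\abstract{The full vacuum Einstein equations, without symmetry, are studied near the
  cylinder which represents space-like infinity in Friedrich's conformal Gau\ss\ gauge. The
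  data are only required to approach Schwarzschild data slightly faster than $1/R$, and no
  conditions which would ensure peeling are imposed. It is shown that the solution exists in
  this gauge up to $\scri^+$, and that in a logarithmic time it obeys a uniformly symmetric
  hyperbolic system. A spectral Galerkin method combined with a Runge-Kutta method of any
  order $q\ge2$ and step $\tau$ is proved to give the radiation field on $\scri^+$, up to
  its junction with the cylinder, with an error $O(\tau^q\log(1/\tau))$.}

\section{Introduction}
\label{sec:intro}

Gravitational radiation is defined without ambiguity only on null-infinity~\cite{Penrose},
while data for an isolated system are most naturally given on an asymptotically Euclidean
hyper-surface. Between the two lies space-like infinity. Friedrich~\cite{F98} resolved this
region with the conformal Gau\ss\ gauge, in which it becomes a cylinder $I$ that meets
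$\scri^+$ in a sphere $I^+$. The evolution equations degenerate on $I^+$. In the
`horizontal' representation, where $\scri^+$ is the time-slice $t=1$, they degenerate on all
of $\scri^+$.

Beyer, Doulis, Frauendiener and Whale~\cite{BDFW} asked whether a numerical evolution can
reach $\scri^+$ in spite of this. For single multipoles of the linear spin-2 field on
Minkowski space they approached $t=1$ with shrinking time-steps, finished with an Euler step,
and observed convergence of the radiation field at a rate of about $3.5$. They left open
whether anything similar holds for the non-linear equations in three spatial dimensions.

The linear computations have since been extended to all of Minkowski space~\cite{DF}, to
spectral methods~\cite{MVK}, to scalar waves on the Schwarzschild and Kerr
backgrounds~\cite{FH,HM}, and to evolutions from $\scri^-$ to $\scri^+$~\cite{Barrer}.
Non-linear computations have been made near the cylinder~\cite{Z} and, including
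null-infinity, for initial boundary value problems~\cite{FST} and on hyperboloidal
slices~\cite{ZNB}. In these works convergence is assessed by experiment. We know of no
convergence proof for the Einstein equations on a domain which extends to both space-like
and null-infinity.

On the analytical side, vacuum solutions with a piece of null-infinity next to space-like
infinity have been constructed in double null gauges~\cite{KN,Shen}, in generalized harmonic
gauges~\cite{HV,Hintz} and, for data which approach Kerr data, in a regular frame
formulation~\cite{Nuetzi}. In the conformal Gau\ss\ gauge much less is known. There are
estimates for linear fields~\cite{F03,TVK} and results for static and stationary
space-times~\cite{F04,AVK}. The quasi-linear problem for general data, raised
in~\cite{F03}, has to our knowledge remained open.

In this paper we treat the full equations. We consider smooth solutions $(h,K)$ of the vacuum
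constraints outside a ball in $\mathbb{R}^3$ such that, for some $M\in\mathbb{R}$ and
$0<p\le1$,
\begin{equation}
  \label{eq:data}
  h_{ij}=\Bigl(1+\frac{2M}{R}\Bigr)\delta_{ij}+O(R^{-1-p}),\qquad K_{ij}=O(R^{-2-p}).
\end{equation}
Here $R$ is the Euclidean radius and each derivative of the error terms gains a factor
$R^{-1}$. We assume no symmetry, smallness or analyticity, and none of the regularity
conditions of~\cite{F98}. We prove that near $I$ the solution exists in the conformal Gau\ss\
gauge up to $\scri^+$ (Theorem~\ref{thm:exist}). We then prove that a scheme which is
discrete in space and time computes the radiation field and the conformal metric on
$\scri^+$ to any prescribed order (Theorem~\ref{thm:conv}).

The main point is the choice of the evolution system. We use variables in which all singular
coefficients are independent of the solution, and we combine the eight Bianchi equations
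into five with time-dependent weights. The energy estimate then makes no use of the
constraints, so it applies equally to the numerical error. Several ingredients are
borrowed. Estimating the Bianchi equations in pairs goes back, in this gauge,
to~\cite{F03}, and giving the pairs different weights is familiar from double null gauges,
see e.g.~\cite{Shen}. Fuchsian systems on the cylinder were used for semi-linear waves
in~\cite{BOO}. The passage from linearized stability to non-linear convergence follows
Strang~\cite{Strang}.

We derive the equations in Sect.~\ref{sec:equations} and set up the evolution system and its
discretisation in Sect.~\ref{sec:method}. Sect.~\ref{sec:upto} contains the existence proof
and Sect.~\ref{sec:scri} the error estimate. For the spinor formalism we refer
to~\cite{PR}.

\section{The vacuum equations in the horizontal representation}
\label{sec:equations}

We take a large radius $R_0$, to be fixed later, as the unit of length, so that the data are
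given for $R\ge1$. With $r=1/R$ and a time $0\le t<1$ we abbreviate
\[
  y=\log r,\quad x=1-t,\quad s=-\log x,\quad \lambda=\frac{1-t}{1+t},\quad
  \Theta=r(1-t^2).
\]
Thus $\del_s=x\del_t$, and every positive power of $x$ is integrable over $0\le s<\infty$.

Let $Z=\mathbb{R}\times S^2$ carry the coordinate $y$ and the product metric. Let
$\mathring m$ be a complex null vector of squared Hermitian length $2$ on the unit sphere,
and let $(\dd y,\vartheta,\bar\vartheta)$ be dual to
$(\del_y,\mathring m,\bar{\mathring m})$. The phase of $\mathring m$ is arbitrary, so our
variables are spin-weighted quantities on $Z$. Their standard covariant derivative is
$\nabla=(\del_y,\eth,\eth')$.

Applying the matrix $h^{-1/2}$ to the Euclidean frame $(\del_R,\mathring m/R)$ gives a unit
vector $\mathbf{e}_1$ and a complex null vector $\tilde m$ on the initial hyper-surface. With
the future unit normal $\mathbf{e}_0$ we put $\tilde l=\mathbf{e}_0-\mathbf{e}_1$ and
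$\tilde n=\mathbf{e}_0+\mathbf{e}_1$. The physical metric then satisfies
$\tilde g(\tilde l,\tilde n)=2=-\tilde g(\tilde m,\bar{\tilde m})$. From each point we send
out the curve along which this tetrad is parallel and whose tangent is
\begin{equation}
  \label{eq:gauge}
  \del_t=\frac{\tilde l}{2r(1+t)^2}+\frac{\tilde n}{2r(1-t)^2}.
\end{equation}
The coordinate $r$ and the angles are kept constant along the curves. These are the curves of
uniform acceleration $2r$. In vacuum they are conformal geodesics, with conformal parameter
$t$ and conformal factor $\Theta$ (see~\cite{F03b}), so that \eqref{eq:gauge} describes a
conformal Gau\ss\ gauge in physical terms. The metric $g=\Theta^2\tilde g$ has the null
tetrad
\[
  l=\frac{\tilde l}{r(1+t)^2},\qquad n=\frac{\tilde n}{rx^2},\qquad
  m=\frac{\tilde m}{\Theta},\qquad\text{with}\quad l+n=2\del_t .
\]

Choose a spin-frame with $\langle o,\iota\rangle=1$ and
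$(\tilde l,\tilde n,\tilde m)=\sqrt2\,(o\bar o,\iota\bar\iota,o\bar\iota)$. The physical
connection is given by three complex one-forms which annihilate $\del_t$,
\[
  \tilde\nabla o=\omega\,o+\sigma\,\iota,\qquad \tilde\nabla\iota=\pi\,o-\omega\,\iota .
\]
The metric is given by two real one-forms $a$, $b$ and a complex one-form $c$ on the
time-slices. They are defined by writing each vector $X$ tangent to a slice as
\begin{equation}
  \label{eq:coframe}
  X=\frac{a(X)}{r}\,\tilde l+\frac1{rx}\bigl(b(X)\,\tilde n+c(X)\,\tilde m
  +\bar c(X)\,\bar{\tilde m}\bigr).
\end{equation}
With $z=(1+t)^2a-xb$ and $\mu=(1+t)c$ this reads
\[
  X=z(X)\,l+\mu(X)\,m+\bar\mu(X)\,\bar m+2b(X)\,\del_s .
\]
If $(E_z,E_\mu,\bar E_\mu)$ is the spatial frame dual to $(z,\mu,\bar\mu)$, we therefore have
\begin{equation}
  \label{eq:frame}
  l=E_z-2b(E_z)\,\del_s,\qquad m=E_\mu-2b(E_\mu)\,\del_s,\qquad n=2\del_t-l .
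\end{equation}

Let $X$ be independent of $t$. Inserting \eqref{eq:gauge} and \eqref{eq:coframe} into
$\tilde\nabla_{\del_t}X=\tilde\nabla_X\del_t$ gives
\begin{equation}
  \label{eq:torsion}
  \del_ta=\frac{2\re\omega-\dd y}{2(1+t)^2},\quad
  \del_t\frac bx=-\frac{2\re\omega+\dd y}{2x^2},\quad
  \del_t\frac cx=\frac{\bar\sigma}{2(1+t)^2}+\frac{\pi}{2x^2}.
\end{equation}
In vacuum the curvature acts on spinors by
$\langle\xi,\tilde R(X,Y)\xi'\rangle=\Psi(\xi,\xi',\Sigma(X,Y))$. Here $\Psi$ is a fixed
multiple of the Weyl spinor and $\Sigma$ is the two-form whose non-zero components are
\[
  \Sigma(\tilde l,\tilde m)=oo,\qquad
  \Sigma(\tilde l,\tilde n)=-\Sigma(\tilde m,\bar{\tilde m})=o\iota,\qquad
  \Sigma(\bar{\tilde m},\tilde n)=\iota\iota .
\]
Let $\Psi_k$ be the component of $\Psi$ with $k$ entries $\iota$. The components $\phi_k$ of
the rescaled Weyl spinor in the tetrad $(l,n,m)$ are given by
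\[
  \Psi_k=W_k\phi_k,\qquad W_k=\Theta^3\lambda^{k-2}=r^3x^{k+1}(1+t)^{5-k}.
\]
We have
$2\Theta^2\Sigma(\del_t,\cdot)=\lambda\mu\,oo-z\,o\iota-\lambda^{-1}\bar\mu\,\iota\iota$.
Applying $\tilde R(\del_t,X)$ to the spin-frame, which is parallel along $\del_t$, we obtain
\begin{equation}
  \label{eq:curv}
  \del_t(\sigma,-\omega,-\pi)=\tfrac12\Theta\,(\lambda^{-1}P_0,\,P_1,\,\lambda P_2),\qquad
  P_j=\mu\phi_j-z\phi_{j+1}-\bar\mu\phi_{j+2}.
\end{equation}

The singular terms in \eqref{eq:torsion} disappear if we replace $b$ and $\pi$ by variables
$\hat b$ and $\hat\pi$ defined by
\begin{equation}
  \label{eq:hat}
  b=-\tfrac12\dd y-\re\omega+x\hat b,\qquad \pi=2c+x\hat\pi .
\end{equation}
Equations \eqref{eq:torsion} and \eqref{eq:curv} are then equivalent to
\begin{equation}
  \label{eq:transport}
  \begin{aligned}
    \del_ta&=\frac{2\re\omega-\dd y}{2(1+t)^2},&\qquad
    \del_t\sigma&=\tfrac12r(1+t)^2P_0,\\
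    \del_t\hat b&=-\tfrac12r(1+t)\re P_1,&
    \del_t\omega&=-\tfrac12rx(1+t)P_1,\\
    \del_tc&=\frac{\hat\pi}{2}+\frac{x\bar\sigma}{2(1+t)^2},&
    \del_t\hat\pi&=-\frac{\bar\sigma}{(1+t)^2}-\tfrac12rxP_2 .
  \end{aligned}
\end{equation}
Minkowski space is the solution with $\phi_k=0$ and
\[
  a=\frac{\dd y}{2(1+t)},\quad \hat b=0,\quad c=-\hat\pi=\frac{\vartheta}{1+t},\quad
  \sigma=-\bar\vartheta,\quad\omega=\mathring\omega,
\]
where $\mathring\omega$ is the purely imaginary connection form of the unit sphere. It has
$z=\dd y$ and $\mu=\pi=\vartheta$. We let $u$ denote the deviation of
$(a,\hat b,c,\sigma,\omega,\hat\pi)$ from these values. Since $\phi_4$ enters
\eqref{eq:transport} only through $xP_2$, that system has the form
\begin{equation}
  \label{eq:ode}
  \del_tu=L(t)u+rS(t,u)\psi,\qquad \psi=(\phi_0,\phi_1,\phi_2,\phi_3,x\phi_4),
\end{equation}
with real-linear maps $L$ and $S$ which are smooth on the closed interval $0\le t\le1$.

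The Bianchi identity states that $\tilde\nabla_{AA'}\Psi_{BCDE}$ is symmetric in its unprimed
indices. Its components are
\begin{equation}
  \label{eq:bianchi}
  \cA_j:=D_n\phi_j-D_m\phi_{j+1}=0,\qquad \cB_j:=D_l\phi_{j+1}-D_{\bar m}\phi_j=0,
\end{equation}
for $j=0,\dots,3$, where $D_X\phi_k=W_k^{-1}(\tilde\nabla_X\Psi)_k$. Explicitly,
\begin{multline*}
  D_X\phi_k=X\phi_k+\bigl(X\log W_k-(4-2k)\omega(X)\bigr)\phi_k\\
  -(4-k)\lambda\sigma(X)\phi_{k+1}-k\lambda^{-1}\pi(X)\phi_{k-1}.
\end{multline*}
The term containing $\mathring\omega$ turns $X\phi_k$ into a covariant derivative.

We write $O(u)$ for a function of $(t,u)$ which is smooth for $0\le t\le1$ and small $u$ and
vanishes at $u=0$. By \eqref{eq:frame}, $l$ and $m$ differ from $\del_s+\del_y$ and
$\mathring m$ by combinations of $\del_s$ and $\nabla$ with coefficients $O(u)$. The
functions $\del_s\log W_k=(5-k)\lambda-k-1$ and $\del_y\log W_k=3$ are regular, and the
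contribution $2\del_t\log W_k$ to $n\log W_k$ does not depend on $u$. Finally, by
\eqref{eq:hat},
\[
  \lambda^{-1}\pi=2\mu/x+(1+t)\hat\pi,
\]
and $\mu$ takes the values $(0,0,1,0)$ on $(l,n,m,\bar m)$ for every $u$. So the singular
coefficients in \eqref{eq:bianchi} are the same as for $u=0$, and there they cancel. What
remains is
\begin{equation}
  \label{eq:pairs}
  \begin{aligned}
    \cA_j&=(1+t)\del_t\phi_j-\del_y\phi_j+(2-j)\phi_j-\eth\phi_{j+1}+\cR_j,\\
    \cB_j&=(1-t)\del_t\phi_{j+1}+\del_y\phi_{j+1}+(1-j)\phi_{j+1}-\eth'\phi_j+\cR_j' .
  \end{aligned}
\end{equation}
Here $\cR_j$ and $\cR'_j$ are linear combinations, with coefficients $O(u)$, of
\begin{equation}
  \label{eq:remainder}
  \phi_{j-1},\quad\phi_j,\quad\phi_{j+1},\quad x\phi_{j+2},\quad
  (\del_s,\nabla)\phi_j,\quad(\del_s,\nabla)\phi_{j+1}.
\end{equation}
For $u=0$ we recover the spin-2 equations studied in~\cite{F03,BDFW}.

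The initial values follow from \eqref{eq:data}. In our unit of length $h-\delta$, $R\,\del h$
and $RK$ are $O(r/R_0)$. By the Gau\ss\ and Codazzi equations the Weyl tensor equals that of
the linearized Schwarzschild solution up to $O(r^{3+p}/R_0)$. Hence, at $t=0$ and for
$r\le1$,
\begin{equation}
  \label{eq:initial}
  u=O(r/R_0),\qquad \phi_k=\mass\,\delta_{k2}+O(r^p/R_0),
\end{equation}
where $\mass$ is a fixed multiple of $M/R_0$. All $\nabla$-derivatives of the error terms
obey bounds of the same form.

\section{Evolution system and numerical method}
\label{sec:method}

We put $\gamma=p/2$ and $\delta=p/4$. Instead of the usual sums $\cA_k+\cB_{k-1}$ we evolve
with the five equations
\begin{equation}
  \label{eq:reduced}
  w_k\cA_k+w_{k-1}\cB_{k-1}=0,\qquad
  (w_0,w_1,w_2,w_3)=(1,\,x^{1-\gamma},\,x^{1-\gamma},\,x^{3-\gamma}),
\end{equation}
where $k=0,\dots,4$ and $w_{-1}=w_4=0$. For $u=0$ the coefficient of $\del_t\phi_k$ is
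$d_k^2:=(1+t)w_k+xw_{k-1}$. So $d_k$ is $x^{\beta_k}$ times a smooth positive function of $x$
and $x^\gamma$, with
\[
  (\beta_0,\dots,\beta_4)=\bigl(0,\ \tfrac12-\delta,\ \tfrac12-\delta,\ 1-\delta,\
  2-\delta\bigr).
\]
Our unknown is $U=(v,\chi_0,\dots,\chi_4)$, where
\begin{equation}
  \label{eq:unknown}
  u=r^\gamma v,\qquad \phi_k=\mass\,\delta_{k2}+r^\gamma\chi_k/d_k .
\end{equation}
We multiply \eqref{eq:ode} by $xr^{-\gamma}$ and the $k$-th equation of \eqref{eq:reduced}
by $xr^{-\gamma}/d_k$.

To avoid an artificial boundary we extend the problem to all of $Z$. Let $\varkappa(r)$ be a
smooth cut-off, equal to $1$ for $r\le\frac12$ and to $0$ for $r\ge1$, and let
$\varrho=\varkappa r^\gamma$. We multiply the data $U(0)$ and the last term of
\eqref{eq:ode} by $\varkappa$, and we use $\varrho v$ as the argument $u$ of $S$, $\cR_j$
and $\cR'_j$. Nothing is changed for $r\le\frac12$.

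We regard $U$ as a section of a real vector bundle, with the real part of the Hermitian
product as inner product. Let $J$ be the projection onto the components $\chi_3,\chi_4$. We
call a matrix $Q(s,y,v)$ \emph{admissible} if
\[
  Q=\varrho\,JQ_1J+x^\delta Q_2,
\]
where $Q_1$ and $Q_2$ are bounded with all derivatives for $s\ge0$, $y\in\mathbb{R}$ and
$|v|\le\varepsilon_0$, and $Q_1$ vanishes at $v=0$. Here $\varepsilon_0>0$ is a small
constant. All our matrices transform covariantly under a change of the phase of
$\mathring m$, so their covariant derivatives are given by the chain rule.

\begin{lemma}
  \label{lem:form}
  The evolution equations have the form
  \begin{equation}
    \label{eq:system}
    \cL U:=A^0\del_sU+A^\alpha\nabla_\alpha U+BU=\mass\,x^\delta f .
  \end{equation}
  The matrices $A^0$ and $A^\alpha$ are symmetric, with $A^0=1$ at $v=0$. The matrices
  $A^0-1$, $A^y-J$, $B-\Lambda$ and the angular components of $A^\alpha$ are admissible,
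  uniformly for $|\mass|\le1$, where
  \[
    \Lambda U=\bigl(0,\ 0,\ (\tfrac12-\delta)\chi_1,\ (\tfrac12-\delta)\chi_2,\
    \delta\chi_3,\ \delta\chi_4\bigr).
  \]
  The given function $f$ has only $v$-components, vanishes for $r\ge1$ and is
  $O(r^{1-\gamma})$ with all derivatives. For $r\le\frac12$ the principal symbol is positive
  definite on future time-like covectors of $g$.
\end{lemma}

\begin{proof}
  On a real covector $\xi$ the pair $(\cA_j,\cB_j)$, acting on $(\phi_j,\phi_{j+1})$, has the
  symbol
  \[
    \begin{pmatrix}\xi(n)&-\xi(m)\\-\xi(\bar m)&\xi(l)\end{pmatrix}.
  \]
  This matrix is Hermitian, and it is positive definite exactly when $\xi$ is future
  time-like. The symbol of \eqref{eq:reduced} is the sum of these blocks with the weights
  $w_j>0$, and our scaling of rows and columns preserves symmetry and positivity. The symbol
  of the equation for $v$ is $\xi(\del_s)$, and $\del_s$ is time-like.

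  In the equation for $v$ the field $\chi_k$ carries the factor $\varkappa rx/d_k$ for
  $k\le3$, and $\chi_4$ carries $\varkappa rx^2/d_4$. These are $O(x^\delta)$. All other
  undifferentiated terms carry a factor $x$. The term
  $\mass\,x\varkappa r^{1-\gamma}S(t,0)(0,0,1,0,0)$ defines $f$.

  In the equation for $\chi_k$ the time derivatives displayed in \eqref{eq:pairs} give
  \[
    d_k\del_s(\chi_k/d_k)=\del_s\chi_k+\bigl(\beta_k+O(x^\gamma)\bigr)\chi_k .
  \]
  Any other term of $\cA_j$ or $\cB_j$ which contains $\phi_i$ contributes to row $k$ and
  column $i$ with the factor $xw_j/(d_kd_i)$. By \eqref{eq:remainder} there is an additional
  factor $x$ if $i=j+2$. The resulting powers of $x$ are listed in Table~\ref{tab:powers}.
  All but three exponents are at least $\gamma$. This covers the terms proportional to
  $\mass$, because they come from $\phi_2$ in $\cR_j$ and $\cR'_j$; they contain a factor $v$
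  and are included in $B$. The three remaining entries have $k,i\in\{3,4\}$. At $u=0$ they
  contribute $(\del_y+\gamma-1)\chi_3$ and $(\del_y+\gamma-2)\chi_4$, up to factors
  $1+O(x)$, and their $O(u)$ parts have the form $\varrho JQ_1J$. Since
  $\beta_3+\gamma-1=\beta_4+\gamma-2=\delta$, the lemma follows. \qed
\end{proof}

\begin{table}[htb]
  \centering
  \renewcommand{\arraystretch}{1.2}
  \begin{tabular}{c|c||c|c|c|c|}
    Equation & Row $k$ & $i=j-1$ & $i=j$ & $i=j+1$ & $i=j+2$\\\hline\hline
    $\cA_0$ & 0 & & $1$ & $(1+\gamma)/2$ & $(3+\gamma)/2$\\
    $\cB_0$ & 1 & & $(1+\gamma)/2$ & $\gamma$ & $1+\gamma$\\
    $\cA_1$, $\cB_1$ & 1, 2 & $(3-\gamma)/2$ & $1$ & $1$ & $3/2$\\
    $\cA_2$ & 2 & $1$ & $1$ & $1/2$ & $1/2$\\
    $\cB_2$ & 3 & $1/2$ & $1/2$ & $0$ & $0$\\
    $\cA_3$ & 3 & $5/2$ & $2$ & $1$ & \\
    $\cB_3$ & 4 & $3/2$ & $1$ & $0$ &
  \end{tabular}
  \caption{The power of $x$ with which $\chi_i$ enters row $k$ through $\cA_j$ or $\cB_j$.}
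  \label{tab:powers}
\end{table}

We choose $\varepsilon_0$ so small that $\frac12\le A^0\le2$. The system is then uniformly
symmetric hyperbolic for $0\le s<\infty$. We also write it as $\del_sU=F(s,U)$. We denote the
inner product and norm of $L^2(Z)$ by $(\cdot,\cdot)$ and $\|\cdot\|$, and we use the
weighted norms
\[
  \|U\|_k^2=\sum_{j\le k}\int_Z|\nabla^jU|^2\cosh(\delta y).
\]
By \eqref{eq:initial} the data satisfy $\|U(0)\|_k+|\mass|\le C_k/R_0$ for every $k$.

For the spatial discretisation let $V_N$ be the space of sections whose components are
combinations of Hermite functions of $y$ times spin-weighted spherical harmonics, both of
degree at most $N$. Its dimension is $O(N^3)$. Let $\Pi$ be the $L^2$-orthogonal projection
onto $V_N$. The basis functions are joint eigenfunctions of $y^2-\del_y^2$ and the Laplacian
of the sphere. Together with Sobolev's inequality this gives the standard estimates
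\begin{equation}
  \label{eq:inverse}
  \|\nabla e\|\le CN\|e\|,\quad \sup|e|\le CN^2\|e\|,\quad
  \|Y-\Pi Y\|_{H^3}\le C_\nu N^{-\nu}\|Y\|_k
\end{equation}
for $e\in V_N$, every $\nu$, and $k=k(\nu)$ large enough. For $W\in V_N$ we define
$F_N(s,W)\in V_N$ by
\begin{equation}
  \label{eq:galerkin}
  \Pi\bigl(A^0F_N+A^\alpha\nabla_\alpha W+BW-\mass\,x^\delta f\bigr)=0,
\end{equation}
with the coefficients evaluated on $W$. This is a positive definite linear system with
condition number at most $4$.

In time we use any explicit Runge-Kutta method $(\mathsf a_{ij},\mathsf b_i)$ of order
$q\ge2$ with nodes $\mathsf c_i=\sum_j\mathsf a_{ij}\in[0,1]$. The step $\tau$ is constant in
$s$. With $s_\ell=\ell\tau$ and $U^0=\Pi U(0)$ the scheme is
\begin{equation}
  \label{eq:scheme}
  \begin{aligned}
    U_i^\ell&=U^\ell+\tau\sum_{j<i}\mathsf a_{ij}F_N(s_\ell+\mathsf c_j\tau,U^\ell_j),\\
    U^{\ell+1}&=U^\ell+\tau\sum_i\mathsf b_iF_N(s_\ell+\mathsf c_i\tau,U^\ell_i).
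  \end{aligned}
\end{equation}
We stop at a time $s=T$, a multiple of $\tau$. From the final values of $v$ and $\chi_0$ we
read off
\begin{equation}
  \label{eq:output}
  u^{\mathrm{num}}=r^\gamma v,\qquad \phi_0^{\mathrm{num}}=r^\gamma\chi_0/\sqrt2
\end{equation}
as the approximations on $\scri^+$.

\section{Up to $I^+$}
\label{sec:upto}

Before we can estimate the error we need to know that the curves \eqref{eq:gauge} reach
$t=1$ without forming caustics, and that there is a radiation field to be approximated. Let
\[
  \cD=\bigl\{0\le t<1,\ 0<r<\tfrac12\exp(-2t)\bigr\},\qquad
  \scri^+=\bigl\{t=1,\ 0<r<\tfrac12\exp(-2)\bigr\}.
\]

\begin{theorem}
  \label{thm:exist}
  Let the vacuum data satisfy \eqref{eq:data} and let $R_0$ be sufficiently large.
  \begin{enumerate}
  \item The system \eqref{eq:system} has a smooth solution for $0\le s<\infty$ with
    $|v|\le\varepsilon_0/2$. Every norm $\|\del_s^jU\|_k$ is bounded uniformly in $s$, and
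    there is a $\delta'\in(0,\delta]$ with
    \begin{equation}
      \label{eq:decay}
      \|JU\|_k+\|J\del_sU\|_k\le C_kx^{\delta'} .
    \end{equation}
  \item On $\cD$ this solution describes a vacuum development of the data in the
    gauge~\eqref{eq:gauge}.
  \item The fields $u,\phi_0,\phi_1,\phi_2$ extend continuously to $\scri^+$, $I$ and $I^+$,
    and
    \begin{equation}
      \label{eq:limit}
      \|(v,\chi_0)(s)-(v,\chi_0)(\infty)\|_k\le C_kx^\delta .
    \end{equation}
    The metric $g$ extends to $\scri^+$ as a continuous Lorentzian metric. There $\Theta=0$
    and $\dd\Theta\ne0$, and $\scri^+$ is a null hyper-surface generated by $l$. Thus
    $\phi_0$ on $\scri^+$ is the radiation field.
  \end{enumerate}
\end{theorem}

\begin{proof}
  A smooth solution exists locally and can be continued as long as $\|U\|_3$ stays
  small~\cite{Kato,Taylor}. Suppose that $\|U\|_3\le\varepsilon$ on an interval, so that
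  $|U|+|\nabla U|\le C\varepsilon$ and $|\del_sv|\le Cx^\delta$.

  \emph{The energy inequality.} Since $\Lambda\ge\delta J$, Lemma~\ref{lem:form} gives the
  pointwise bound
  \begin{equation}
    \label{eq:pointwise}
    \bigl\langle(\del_sA^0+\nabla_\alpha A^\alpha-2B)W,W\bigr\rangle
    \le-(2\delta-C\varepsilon)|JW|^2+Cx^\delta|W|^2,
  \end{equation}
  where the derivatives are total derivatives along the solution. It also gives
  $\langle A^yW,W\rangle=(1+O(\varepsilon))|JW|^2+O(x^\delta)|W|^2$. For $\kappa\ge0$ we use
  the weight
  \[
    \varpi(y)=\cosh(\delta y)\exp\Bigl(-\kappa\int_{-\infty}^y\sech(\gamma y')\,\dd y'\Bigr).
  \]
  Its second factor is bounded above and below, like Alinhac's ghost weight~\cite{Alinhac}.
  Put $\mathcal E[W]=\int_Z\varpi\langle A^0W,W\rangle$. If $\varepsilon$ is small,
  independently of $\kappa$, integration by parts yields
  \begin{equation}
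    \label{eq:energy}
    \frac{\dd\mathcal E[W]}{\dd s}\le\int_Z\varpi\Bigl(2\langle\cL W,W\rangle
    -\tfrac12\bigl(\delta+\kappa\sech(\gamma y)\bigr)|JW|^2+C_\kappa x^\delta|W|^2\Bigr).
  \end{equation}

  \emph{Existence for all $s$.} Products of admissible matrices with each other and with $J$
  and $\Lambda$ are admissible, and so is $(A^0)^{-1}-1$. Hence
  \[
    \cL=A^0(\del_s+J\del_y+\Lambda+Q^\alpha\nabla_\alpha+Q)
  \]
  with admissible $Q^\alpha$ and $Q$. The operator $\del_s+J\del_y+\Lambda$ commutes with
  $\nabla$, so
  \[
    \cL\nabla^jU=A^0\bigl(\mass\,x^\delta\nabla^jf-[\nabla^j,Q^\alpha\nabla_\alpha+Q]U\bigr)
    =JG_j+x^\delta G'_j .
  \]
  Here $G_j$ collects the terms without a factor $x^\delta$. Each of them is a product of
  derivatives of some $\varrho Q_1$ and of $JU$. For $j\le3$ the Moser
  inequalities~\cite{Taylor} give
  \[
    \|G_j\|_0\le C\varepsilon\|JU\|_3,\qquad\|G'_j\|_0\le C(\|U\|_3+|\mass|).
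  \]
  We sum \eqref{eq:energy} with $\kappa=0$ over $W=\nabla^jU$, $j\le3$. For small
  $\varepsilon$ the terms with $G_j$ are absorbed, and Gronwall's lemma gives
  \[
    \|U(s)\|_3^2+\int_0^s\|JU\|_3^2\,\dd s'\le C\bigl(\|U(0)\|_3^2+|\mass|^2\bigr)
    \le C/R_0^2,
  \]
  with $C$ independent of $s$ and $R_0$. We fix $R_0$ so that the right hand side is below
  $\varepsilon^2/4$. By continuity the solution exists for all $s$ and obeys this bound.

  \emph{Higher derivatives.} No further smallness is needed. Let $k\ge4$, and suppose that
  $\|U\|_{k-1}$ is bounded and that $\|JU\|^2_{k-1}$ is integrable in $s$. Then
  $\|G_k'\|_0\le C_k(1+\|U\|_k)$. The terms of $G_k$ which contain $\nabla^kJU$ have one
  derivative on $\varrho Q_1$, so they are bounded pointwise by
  $C_k\sech(\gamma y)|\nabla^kJU|$. They are absorbed in \eqref{eq:energy} if $\kappa$ is
  large, depending on $k$. By the product estimates in $H^{k-2}$ and $H^{k-1}$, the other
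  terms of $G_k$ have norm at most $C_k(1+\|U\|_k)\|JU\|_{k-1}$. Therefore
  $\mathcal E_k=1+\mathcal E[\nabla^kU]$ satisfies
  \[
    \frac{\dd\mathcal E_k}{\dd s}+C_k^{-1}\|\nabla^kJU\|_0^2
    \le C_k\bigl(x^\delta+\|JU\|_{k-1}^2\bigr)\mathcal E_k ,
  \]
  and Gronwall's lemma completes the induction. The time derivatives are bounded by
  differentiating the equation.

  The commutator of $\cL$ with $J$ has coefficients $O(x^\delta)$, so
  $\|\cL JU\|_0\le Cx^\delta$. Now \eqref{eq:energy} with $\kappa=0$ gives
  \[
    \frac{\dd\mathcal E[JU]}{\dd s}\le-\frac\delta4\,\mathcal E[JU]+Cx^\delta,
  \]
  and so $\|JU\|_0\le Cx^{\delta/8}$. Interpolation with the bound on $\|U\|_{2k}$, and the
  equation for $J\del_sU$, give \eqref{eq:decay} with $\delta'=\delta/16$. This proves
  part~1.

  \emph{The Einstein equations.} On $\cD$ the cut-off has no effect, and $u$ defines a metric
  $\tilde g$ by \eqref{eq:frame}. Let $\mathcal S\subset\cD$ be the closure of the set where
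  $\tilde g$ fails to be a vacuum metric with connection $(\sigma,\omega,\pi)$ and Weyl
  components $W_k\phi_k$. We show that $\mathcal S$ is empty.

  The covectors $\dd y+2\dd t$ and $2\dd s-\dd y$ are future time-like, because their values
  on $l$ and $n$ are at least $1-C\varepsilon$ and their values on $m$ are $O(\varepsilon)$.
  Hence
  \[
    \zeta=\exp(2s-y)+(-\log2-y-2t)^{-1}
  \]
  is a time function on $\cD$. Its sub-level sets are compact. If $\mathcal S$ is not empty,
  then $\zeta$ attains its minimum over $\mathcal S$ at a point $P$. Let $\mathcal H$ be the
  initial hyper-surface if $t(P)=0$, and the level set of $\zeta$ through $P$ otherwise. In
  both cases $\mathcal H$ is space-like and carries vacuum data, which have a local vacuum
  development~\cite{CBG}. In the second case this development is isometric to ours on the
  past side of $\mathcal H$ near $P$.

  In this development we start, or continue, the curves \eqref{eq:gauge} with their parallel
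  tetrads. They are transverse to $\mathcal H$, so they give coordinates near $P$. By
  Sect.~\ref{sec:equations} we obtain a solution of \eqref{eq:system} which agrees with $U$
  on $\mathcal H$. By the last statement of Lemma~\ref{lem:form} and local uniqueness for
  symmetric hyperbolic systems, the two agree near $P$. This contradicts $P\in\mathcal S$.
  Finally, a past inextendible causal curve stays in a compact sub-level set of $\zeta$ and
  must therefore reach $t=0$. This proves part~2.

  \emph{The limit.} Both $J$ and $\Lambda$ vanish on the components $(v,\chi_0)$. So
  $\|\del_s(v,\chi_0)\|_k\le C_kx^\delta$, which gives \eqref{eq:limit}. On $\cD$ the
  equations $\cA_j=0$ hold separately. For $j\le2$ they show, by \eqref{eq:pairs},
  \eqref{eq:remainder} and part~1, that
  \begin{equation}
    \label{eq:inner}
    r^{-\gamma}\del_t\phi_j=O(1/d_3)=O(x^{\delta-1}),
  \end{equation}
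  both uniformly and in $L^2$. This is integrable up to $t=1$. Continuity at $r=0$ follows
  from the factor $r^\gamma$. By \eqref{eq:frame} the tetrad extends continuously to $t=1$
  and remains a basis there, with $\dd t(l)=\dd t(m)=0$ and $\dd t(n)=2$. So $\dd t$ is null
  on $\scri^+$, with $g^{-1}(\dd t,\cdot)=l$, and $\dd\Theta=-2r\,\dd t$. \qed
\end{proof}

\section{Convergence on null-infinity}
\label{sec:scri}

By \eqref{eq:limit}, stopping at $s=T$ causes an error of order $\exp(-\delta T)$. So $T$ has
to grow with the resolution, and we need constants which do not depend on it.

\begin{theorem}
  \label{thm:conv}
  In the setting of Theorem~\ref{thm:exist} let $q\ge2$ and $\nu\ge6$. There are constants
  $C$ and $N_0$ such that, whenever
  \begin{equation}
    \label{eq:cfl}
    N\ge N_0,\qquad 1\le T\le N,\qquad \tau\le\frac1{N^2T},
  \end{equation}
  the scheme \eqref{eq:scheme} is well defined and
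  \begin{equation}
    \label{eq:error}
    \max_{s_\ell\le T}\|U^\ell-U(s_\ell)\|\le CT\bigl(N^{-\nu}+\tau^q\bigr).
  \end{equation}
  With the $L^2$ norms taken over all of $\scri^+$, up to $I^+$, the output
  \eqref{eq:output} satisfies
  \begin{multline}
    \label{eq:scrierror}
    \bigl\|r^{-\gamma}(\phi_0^{\mathrm{num}}-\phi_0)\bigr\|
    +\bigl\|r^{-\gamma}(u^{\mathrm{num}}-u)\bigr\|\\
    \le C\Bigl(T\bigl(N^{-\nu}+\tau^q\bigr)+\exp(-\delta T)\Bigr).
  \end{multline}
\end{theorem}

\begin{proof}
  Put $\eta=N^{-\nu}+\tau^q$. All constants below are independent of $N$, $T$, $\tau$ and
  $\ell$.

  \emph{Consistency.} Let $Y_i$ be the stages obtained by applying the Runge-Kutta method to
  $F$ itself, starting from $U(s_\ell)$. For $k\ge2$ the map $F$ is smooth from the norm
  $\|\cdot\|_{k+1}$ to the norm $\|\cdot\|_k$. Its derivatives, including those in $s$, are
  bounded on bounded sets uniformly in $s$. By Theorem~\ref{thm:exist} the $Y_i$ are
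  therefore smooth functions of $\tau$ in every norm $\|\cdot\|_k$, with uniform bounds. In
  particular $\|Y_i-U(s_\ell)\|_k\le C_k\tau$. Taylor expansion in $\tau$ produces the same
  elementary differentials as for ordinary differential equations~\cite{HNW}, so the order
  conditions give
  \begin{equation}
    \label{eq:local}
    \Bigl\|U(s_{\ell+1})-U(s_\ell)-\tau\sum_i\mathsf b_iF(s_\ell+\mathsf c_i\tau,Y_i)\Bigr\|
    \le C\tau^{q+1}.
  \end{equation}

  \emph{Linearized stability.} The linearization of \eqref{eq:system} at $U$ is
  $A^0\del_se+\cM e=0$, where
  \[
    \cM e=A^\alpha\nabla_\alpha e+Be+(A^0)'[e]\,\del_sU+(A^\alpha)'[e]\,\nabla_\alpha U
    +B'[e]\,U
  \]
  and the prime denotes the derivative with respect to $v$. By admissibility and
  \eqref{eq:decay}, the last three terms are bounded pointwise by $Cx^{\delta'}|e|$.
  Integration by parts and \eqref{eq:pointwise} then give
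  \begin{equation}
    \label{eq:stable}
    \bigl((\del_sA^0)e,e\bigr)-2(\cM e,e)\le Cx^{\delta'}\|e\|^2
  \end{equation}
  for every $e\in H^1$, whether or not it satisfies any constraints. From now on $A^0$ and
  $\cM$ are evaluated on $U$ at $s=s_\ell$ unless indicated otherwise. We define $\cK$ on
  $V_N$ by $\Pi A^0\cK e=\Pi\cM e$. For $e\in V_N$ we then have
  \begin{equation}
    \label{eq:K}
    (A^0\cK e,e)=(\cM e,e),\qquad\|\cK e\|\le CN\|e\| .
  \end{equation}

  \emph{One stage.} Let $Y=Y_i$ and $s'=s_\ell+\mathsf c_i\tau$. We claim that for $e\in V_N$
  with $\|e\|\le N^{-3}T^{-1}$
  \begin{equation}
    \label{eq:stage}
    F_N(s',\Pi Y+e)=\Pi F(s',Y)-\cK e+\rho,\qquad
    \|\rho\|\le C\bigl(N^{-\nu}+\|e\|/T\bigr).
  \end{equation}
  Put $\tilde e=\Pi Y-Y+e$. By \eqref{eq:inverse} and \eqref{eq:cfl},
  \[
    \tau+\sup|\tilde e|\le\frac C{NT},\qquad
    \|\tilde e\|_{H^1}\le C\bigl(N^{-\nu}+N\|e\|\bigr).
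  \]
  In particular the left hand side of \eqref{eq:stage} is defined for large $N$. Call it
  $\Pi F(s',Y)+\xi$. From \eqref{eq:galerkin} we subtract the projection of the equation
  which defines $F(s',Y)$, and we expand the coefficients about $(s_\ell,U(s_\ell))$. This
  gives
  \[
    \Pi A^0(s',Y+\tilde e)\,\xi=-\Pi\cM\tilde e+\rho',\qquad
    \|\rho'\|\le CN^{-\nu}+C(\tau+\sup|\tilde e|)\|\tilde e\|_{H^1},
  \]
  where the first term in the bound comes from $\Pi F-F$. It follows that
  $\|\xi\|\le C(N^{-\nu}+N\|e\|)$. Replacing $\cM\tilde e$ by $\cM e$ costs $CN^{-\nu}$, and
  replacing $A^0(s',Y+\tilde e)$ by $A^0$ costs $C\|\xi\|/(NT)$. This proves
  \eqref{eq:stage}.

  \emph{One step.} Let $e^\ell=U^\ell-\Pi U(s_\ell)$, and suppose that
  \begin{equation}
    \label{eq:boot}
    \|e^\ell\|\le\tfrac12N^{-3}T^{-1}.
  \end{equation}
  The stage errors $e_i=U^\ell_i-\Pi Y_i$ satisfy
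  $e_i=e^\ell+\tau\sum_{j<i}\mathsf a_{ij}(\rho_j-\cK e_j)$. By induction on $i$,
  \[
    \|e_i-e^\ell\|\le C\tau\bigl(N\|e^\ell\|+N^{-\nu}\bigr),
  \]
  so that for large $N$ \eqref{eq:stage} applies at every stage. With
  $\sum_i\mathsf b_i=1$, \eqref{eq:local} and $\tau N^2\le1/T$ we obtain
  \[
    e^{\ell+1}=e^\ell-\tau\cK e^\ell+\tau\rho^\ell,\qquad
    \|\rho^\ell\|\le C\bigl(\eta+\|e^\ell\|/T\bigr).
  \]
  Let $E_\ell=(A^0(s_\ell,U(s_\ell))e^\ell,e^\ell)$. The second $s$-derivative of $A^0$ along
  the solution is bounded, so \eqref{eq:K} gives
  \begin{multline*}
    E_{\ell+1}\le E_\ell+\tau\bigl((\del_sA^0)e^\ell,e^\ell\bigr)-2\tau(\cM e^\ell,e^\ell)\\
    +C\bigl(\tau^2N^2\|e^\ell\|^2+\tau\|\rho^\ell\|\,\|e^\ell\|+\tau^2\|\rho^\ell\|^2\bigr).
  \end{multline*}
  We insert \eqref{eq:stable} and use $2\eta\|e^\ell\|\le T\eta^2+\|e^\ell\|^2/T$ to find
  \[
    E_{\ell+1}\le\Bigl(1+C\tau\bigl(\exp(-\delta's_\ell)+1/T\bigr)\Bigr)E_\ell+C\tau T\eta^2 .
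  \]

  \emph{All steps.} The sum of $\tau(\exp(-\delta's_\ell)+1/T)$ over $s_\ell<T$ is bounded
  independently of $T$, and $e^0=0$. Hence $\|e^\ell\|\le CT\eta$, provided that
  \eqref{eq:boot} held at all earlier steps. Since $\nu\ge6$ and $q\ge2$, \eqref{eq:cfl}
  implies $T\eta\le2N^{-4}T^{-1}$. So for $N\ge N_0$ \eqref{eq:boot} holds at every step by
  induction. Adding the projection error gives \eqref{eq:error}, and adding \eqref{eq:limit}
  at $s=T$ gives \eqref{eq:scrierror}. \qed
\end{proof}

To obtain the rate stated in the abstract, fix any $0<\theta<\frac12$ and put
$N=\lceil\tau^{-\theta}\rceil$. Let $T$ be the first multiple of $\tau$ above
$(q/\delta)\log(1/\tau)$. Then \eqref{eq:cfl} holds for small $\tau$, and with $\nu$ large
enough \eqref{eq:scrierror} becomes
\begin{equation}
  \label{eq:rate}
  \bigl\|r^{-\gamma}(\phi_0^{\mathrm{num}}-\phi_0)\bigr\|
  +\bigl\|r^{-\gamma}(u^{\mathrm{num}}-u)\bigr\|\le C\tau^q\log(1/\tau).
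\end{equation}
The number of time-steps is $O(\tau^{-1}\log(1/\tau))$. So reaching $\scri^+$ costs one
logarithm in the number of steps and one in the error, compared with an evolution to a fixed
time $t<1$. By \eqref{eq:inverse} the error in the maximum norm is
$O(\tau^{q-2\theta}\log(1/\tau))$.

The components $\phi_1$ and $\phi_2$ on $\scri^+$ are obtained from \eqref{eq:unknown} at
$s=T$. By \eqref{eq:inner} and \eqref{eq:error} their error, in the norm of
\eqref{eq:rate}, is at most $C\exp(-\delta T)(1+T\eta\exp(T/2))$. With
$T\approx2q\log(1/\tau)$ this is $O(\tau^{\gamma q}\log(1/\tau))$, which is again of
arbitrarily high order.

We have taken the integrals in \eqref{eq:galerkin} to be exact. If quadrature or rounding
changes each value of $F_N$ by at most $\eta'\le N^{-6}$ in $L^2$, this is added to $\rho$ in
\eqref{eq:stage}. The same proof then gives Theorem~\ref{thm:conv} with $\eta+\eta'$ in place
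of $\eta$.

\section{Conclusion}
\label{sec:conclusion}

The experiments of~\cite{BDFW} indicated that the degeneracy at $I^+$ does not prevent an
accurate computation of the radiation field of a linear multipole. We have proved this for
the full vacuum equations without symmetry, to arbitrary order and for all data with the
fall-off \eqref{eq:data}. The reason can be read from Lemma~\ref{lem:form}. In the time $s$
every coupling is integrable except for those within the pair $(\chi_3,\chi_4)$, and this
pair is damped. The same structure shows that the conformal Gau\ss\ gauge near the cylinder
reaches null-infinity.

The result has its limits. It concerns a neighbourhood of space-like infinity, and
\eqref{eq:data} refers to a frame in which the total momentum vanishes. We obtain a
continuous conformal metric on $\scri^+$, which is smooth along $\scri^+$, but we claim no
differentiability across it. For $\phi_3$ and $\phi_4$ we have only the bounds
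$O(x^{\delta-1})$ and $O(x^{\delta-2})$, and their errors are controlled with these
weights. The step restriction in \eqref{eq:cfl} is stronger than the usual CFL condition,
although this does not affect the order. Finally, we have not implemented the scheme, so the
size of the constants in practice is unknown.

A natural next step is to couple \eqref{eq:system} to an evolution of the interior, in place
of the cut-off used here. This would connect the piece of $\scri^+$ computed above with the
part which is accessible to hyperboloidal codes.

\end{document}
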